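\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amssymb,amsmath}
\usepackage{latexsym}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dmin}{\underline{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Hidden paralogy in coalescent point processes\\ and the inconsistency of ASTRAL-Pro}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider gene families evolving by duplications and losses along a species tree. ASTRAL-Pro is a standard method for estimating the species tree from their genealogies. It tags a node as a speciation when the two sets of species below it are disjoint, and counts the quartets supported by such nodes. It is known to be statistically consistent when roots and tags are free of error. Whether it is consistent with the tags that it actually uses was left open.

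We show that it is not. The gene copies present at the end of an edge form a coalescent point process. Following Lambert's treatment of the frequency spectrum, we find that the number of nodes of each kind grows linearly with the number of copies, at an explicit rate. These rates reveal that duplications hidden by losses can favour a wrong tree.

For every tree shape with at least five leaves, we obtain an ultrametric species tree, with constant and equal duplication and loss rates, on which the method fails almost surely, however the gene trees are rooted. Four leaves suffice if the tree need not be ultrametric. The failure holds on an open set of parameters and extends to the duplication--loss--coalescence model. In the other direction, when the true roots are used, the method is consistent on every species tree whose loss probabilities are smaller than $1/6$.
\end{abstract}
\medskip
\textit{Running head.} Hidden paralogy in coalescent point processes.

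\section{Introduction}

\subsection{Gene trees and the coalescent point process}

A \emph{species tree} is a finite rooted binary tree whose leaves are called species, with one more edge above the root, called the \emph{stem}. Each edge $e$ has a length $t_e\ge0$, a duplication rate $\lambda_e\ge 0$ and a loss rate $\mu_e\ge 0$. In the \emph{gene duplication and loss} (GDL) model \cite{ALS}, one gene copy enters the top of the stem. Along $e$, each copy independently splits in two at rate $\lambda_e$ and dies at rate $\mu_e$. A copy reaching an internal node splits in two, one copy for each child edge. Edges of length zero are allowed, and keep their place in the branching order.

The \emph{gene tree} $G$ is the genealogy of the copies that reach the leaves, with nodes of outdegree one suppressed. It is a rooted binary tree without edge lengths, possibly empty, whose leaves are labelled by species. We write $|G|$ for its number of leaves. A \emph{clade} is the subtree formed by a node and all its descendants, and $\sigma(u)$ is the set of species found in the clade, or below the node, $u$.

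Let one copy enter an edge of length $T$ with rates $\lambda\ge\mu$, $\lambda>0$, and let $K$ be the number of copies at the end of the edge. We will use the following facts (see \cite{P, L10} and \cite[Section 1]{L09}).
\begin{enumerate}
\item Conditional on $K\ge1$, the variable $K$ is geometric with mean
$$
W(T)=1+\lambda\int_0^T e^{(\lambda-\mu)x}\,dx .
$$
\item Conditional on $K=n$, the copies can be numbered $1,\ldots,n$ so that the coalescence time of copies $i<j$ is $\max\{H_i,\ldots,H_{j-1}\}$, where the \emph{branch lengths} $H_1,\ldots,H_{n-1}$ are i.i.d. with a continuous law.
\end{enumerate}
This genealogy is called a \emph{coalescent point process}. When $\lambda=\mu=1$, we also have the classical formula
\begin{equation}
\label{eqn:pgf}
1-\EE\left(z^K\right)=\frac{1-z}{1+T(1-z)},\qquad\mbox{so that}\qquad \PP(K=0)=\frac{T}{1+T}.
\end{equation}

Lambert \cite{L09} used this ranking to obtain the frequency spectrum of neutral mutations in a large sample. The carriers of a mutation are consecutive individuals, delimited by longer branches. The number of mutations of a given kind is therefore a sum along a stationary sequence, up to boundary terms, and its growth rate is an integral of geometric probabilities. We apply this idea to the nodes of a gene tree, classified by the species found on their two sides (Figure \ref{fig:cpp}), in order to settle a question from phylogenomics.

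\begin{figure}[ht]
\centering
\unitlength 2mm
\begin{picture}(48,24)(0,0)
\put(2,18){\line(1,0){44}}
\put(4,18){\line(0,-1){18}}
\put(12,18){\line(0,-1){3}}\put(12,15){\line(-1,0){8}}
\put(20,18){\line(0,-1){6}}\put(20,12){\line(-1,0){16}}
\put(28,18){\line(0,-1){10}}\put(28,8){\line(-1,0){24}}
\put(36,18){\line(0,-1){2}}\put(36,16){\line(-1,0){8}}
\put(44,18){\line(0,-1){14}}\put(44,4){\line(-1,0){40}}
\put(4,8){\circle*{1}}
\put(30,12){\makebox(0,0){$H_3$}}
\put(4,19.5){\makebox(0,0){$1$}}\put(12,19.5){\makebox(0,0){$2$}}
\put(20,19.5){\makebox(0,0){$3$}}\put(28,19.5){\makebox(0,0){$4$}}
\put(36,19.5){\makebox(0,0){$5$}}\put(44,19.5){\makebox(0,0){$6$}}
\put(4,22.5){\makebox(0,0){$\{b\}$}}\put(12,22.5){\makebox(0,0){$\emptyset$}}
\put(20,22.5){\makebox(0,0){$\{c\}$}}\put(28,22.5){\makebox(0,0){$\{a\}$}}
\put(36,22.5){\makebox(0,0){$\emptyset$}}\put(44,22.5){\makebox(0,0){$\{a,c\}$}}
\end{picture}
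\caption{Six gene copies, with the species in which each has descendants. The marked node is a duplication, but the sets $\{b,c\}$ and $\{a\}$ on its two sides are disjoint.}
\label{fig:cpp}
\end{figure}

\subsection{Tagging scheme}

We recall the estimator ASTRAL-Pro of Zhang, Scornavacca, Molloy and Mirarab \cite{ZSMM}. Its input is a list of unrooted gene trees, which we assume to be known exactly. It treats each of them as follows.
\begin{enumerate}
\item A root is placed on some edge. The program chooses this edge by a parsimony rule, but our main result will hold for every choice.
\item A node with children $u_1,u_2$ is \emph{tagged as a speciation} if $\sigma(u_1)\cap\sigma(u_2)=\emptyset$, and as a duplication otherwise. This is the species overlap rule of \cite{HC}.
\item Four leaves with distinct labels form a \emph{speciation-driven quartet} if the last common ancestor of any three of them is tagged as a speciation. If they span the rooted tree $((1,2),(3,4))$, their \emph{anchor} is the last common ancestor of all four. If they span $(((1,2),3),4)$, it is the last common ancestor of $1,2,3$.
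\item Quartets with the same labels and the same anchor are counted once. Thus $N_{ab|cd}$ denotes the number of nodes which are the anchor of at least one speciation-driven quartet with labels $a,b,c,d$ and unrooted shape $ab|cd$.
\end{enumerate}
The \emph{score} $Q({\cal T},G)$ of an unrooted binary tree ${\cal T}$ on the species is the sum of $N_{ab|cd}$ over all the quartets $ab|cd$ displayed by ${\cal T}$. The estimate is a tree maximising the total score over the input. The method is \emph{consistent} if, given $k$ independent gene trees, it returns the unrooted shape of the species tree with probability tending to $1$ as $k\to\infty$.

With the true root, every true speciation is tagged correctly. But a duplication is tagged wrongly when later losses leave disjoint sets of species on its two sides. This is known as \emph{hidden paralogy}.

It is proved in \cite{ZSMM} that the method is consistent under GDL \emph{if all roots and tags are correct}. The case of the tags that are actually computed was left open, as was the \emph{duplication--loss--coalescence} (DLCoal) model of \cite{RK}. The guarantee for the related method DISCO \cite{DISCO} rests on the same assumption, and the one for FastMulRFS \cite{MW} also excludes misleading patterns of losses. The recent work \cite{Par} concerns correct tags under DLCoal. Quartet methods that use no tags are consistent under GDL \cite{LMWR} and under DLCoal \cite{ME, HLR}, so the species tree is identifiable. Closest to our topic is the study of hidden paralogy in single-copy families by Smith and Hahn \cite{SH}, who found it unlikely to mislead. We know of no earlier proof or disproof of consistency for the overlap tags.

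\begin{rem}
In the DLCoal model, $G$ is called the locus tree. The observed tree comes from a multispecies coalescent run inside it, conditioned on complete coalescence at the top of each newly created locus. We only need two properties. The observed tree has the same leaves as $G$. If the edges of the species tree have positive lengths, it equals $G$ with probability tending to $1$ as the population sizes tend to $0$.
\end{rem}

\subsection{Examples of species trees}
\label{subsec:ex}

Our counterexamples have a common form. The stem has length zero. One child of the root leads to a set $O$ of species, the \emph{outgroup}. The other one leads, through an edge of length $T$, to a node $r$. The subtree below $r$ is the \emph{ingroup}, and has shape $((A,B),C)$ for three subtrees $A,B,C$. We compare the unrooted shapes
$$
{\cal T}=(((A,B),C),O)\qquad\mbox{and}\qquad {\cal T}'=((A,(B,C)),O),
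$$
of which the first is the true one. In both examples below, all rates equal $1$, and the edge from $r$ to the common ancestor of $A$ and $B$ has length zero. All lengths will be made positive at the end.

\paragraph{Four species.} Here $A=\{a\}$, $B=\{b\}$, $C=\{c\}$ and $O=\{o\}$. The pendant edges of the ingroup have lengths $t_a$ and $t_b=t_c$.

\paragraph{Five species with a clock.} Here $A=\{a\}$, $B=\{b\}$, $C=\{c,c'\}$ and $O=\{o\}$. The pendant edges of $a$ and $b$ have length $\tau$. Those of $c$ and $c'$ have length $\tau/2$, as does the edge above their common ancestor. The edge of $o$ has length $T+\tau$, so that the tree is ultrametric.

\subsection{Statements and outline}

Section \ref{sec:triples} deals with the ingroup. For a rooted gene tree $\Gamma$, let $M_{ab|c}(\Gamma)$ be the number of nodes tagged as speciations which have $a$ and $b$ below one child and $c$ below the other. Theorem \ref{thm:LLN} shows that with $n$ copies at $r$, this number is asymptotic to $m_{ab|c}\,n$, for an explicit constant $m_{ab|c}$. The relevant quantity is
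\begin{equation}
\label{eqn:delta}
\delta:=\sum_{a\in A,\,b\in B,\,c\in C}\left(m_{bc|a}-m_{ab|c}\right),
\end{equation}
the excess support per copy for the wrong tree. Propositions \ref{prop:four} and \ref{prop:five} show that it can be positive in both examples.

Section \ref{sec:quartets} deals with the estimator. The key step is to check that a positive $\delta$ cannot be offset by any choice of roots. This gives our main result, Theorem \ref{thm:main}: \emph{ASTRAL-Pro is inconsistent under GDL and under DLCoal, for every tree shape with at least four leaves. With five leaves or more, this happens on an ultrametric species tree with constant and equal rates.}

Finally, Proposition \ref{prop:positive} gives two cases of consistency when the true roots are used. The first is that of loss probabilities smaller than $1/6$, on any species tree. The second is that of four species with a clock and no stem, which shows that five species are needed in our second example.

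\begin{rem}
The counterexamples require large families and frequent losses. We do not locate the exact boundary between the two regimes. Our results also leave aside the question of consistency under DLCoal when correct tags are supplied from outside.
\end{rem}

\section{Number of supported triples}
\label{sec:triples}

Fix the ingroup. Let $(G_i)$ be i.i.d. copies of the gene tree generated by one copy present at $r$. Conditional on $K=n$, the ingroup part of the gene tree is obtained by grafting $G_1,\ldots,G_n$ onto a coalescent point process and discarding the parts with no leaves. We denote it by $\Gamma_n$. Only the relative order of the $H_i$ matters, so we may take them uniform on $(0,1)$. In particular, the law of $\Gamma_n$ does not depend on $T$.

\subsection{Law of large numbers}

Let $U_i$ and $V_j$ be independent random sets, distributed as $\sigma(G_1)\cup\cdots\cup\sigma(G_i)$ and $\sigma(G_1)\cup\cdots\cup\sigma(G_j)$. For $i,j\ge1$, set
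$$
P_{ij}(ab|c):=\PP\left(U_i\cap V_j=\emptyset,\ \{a,b\}\subset U_i,\ c\in V_j\right)
$$
and
\begin{equation}
\label{eqn:gamma}
\gamma_{ij}:=\int_0^1h^{i+j-2}(1-h)^2\,dh=\frac{2}{(i+j-1)(i+j)(i+j+1)}.
\end{equation}

\begin{thm}
\label{thm:LLN}
For any three distinct species $a,b,c$ of the ingroup, the following convergence holds in $L^1$
$$
\lim_{n\to\infty}n^{-1}M_{ab|c}(\Gamma_n)=m_{ab|c}:=\EE\left(M_{ab|c}(G_1)\right)+2\sum_{i,j\ge1}\gamma_{ij}\,P_{ij}(ab|c).
$$
\end{thm}

\paragraph{Proof.}
The nodes inside the trees $G_i$ contribute $\sum_{i\le n}M_{ab|c}(G_i)$. The summands are i.i.d. and bounded by the integrable variables $|G_i|$, which gives the first term.

Every other node corresponds to one of the branches $H_1,\ldots,H_{n-1}$. Extend $(H_i,G_i)$ to an i.i.d. sequence indexed by $\ZZ$, and let
$$
L_i:=\min\{k\ge1:H_{i-k}>H_i\},\qquad R_i:=\min\{k\ge1:H_{i+k}>H_i\}.
$$
The node of branch $i$ has copies $i-L_i+1,\ldots,i$ on one side and copies $i+1,\ldots,i+R_i$ on the other. Let $\xi_i$ be the indicator that these two groups yield disjoint sets of species, of which one contains $a,b$ and the other contains $c$. The sequence $(\xi_i)$ is stationary and ergodic, since it is obtained by applying a fixed function to the shifts of an i.i.d. sequence. Hence $n^{-1}\sum_{i=1}^{n-1}\xi_i$ converges to $\EE(\xi_0)$ in $L^1$.

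Conditional on $H_0=h$, the variables $L_0$ and $R_0$ are independent, and each equals $k$ with probability $h^{k-1}(1-h)$. Therefore $\PP(L_0=i,R_0=j)=\gamma_{ij}$. Since $\gamma$ is symmetric and the $G_i$ are independent of the branch lengths,
$$
\EE(\xi_0)=2\sum_{i,j\ge1}\gamma_{ij}\,P_{ij}(ab|c).
$$
It remains to compare with the finite tree. Branch $i$ has the same two groups in $\Gamma_n$ as in the infinite sequence, unless $L_i>i$ or $R_i>n-i$. Since $\PP(L_0>k)=\PP(R_0>k)=1/(k+1)$, the expected number of exceptions is at most $2\ln n$.\hfill$\Box$

\begin{rem}
The weights $\gamma_{ij}$ are the classical fringe frequencies of Yule trees \cite{A}. The sum in the theorem counts only duplications, so it is exactly the contribution of hidden paralogy above $r$.
\end{rem}

\subsection{Explicit formula for four species}

Consider the first example. Let $w$ be the probability that a copy at $r$ has no descendant in $a$, and let $q$ be the same probability for $b$, and for $c$. By \eqref{eqn:pgf}, $w=t_a/(1+t_a)$ and $q=t_b/(1+t_b)$. We use the shorthand $[x]:=1-hx$.

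\begin{prop}
\label{prop:four}
In the example with four species,
$$
\delta=(1-q)^2(1-w)\left(2q^2w(w-q)\int_0^1\frac{h(1-h)^2\,dh}{[q]\,[w]\,[q^2]\,[qw]^2\,[q^2w]}-1\right).
$$
In particular, $\delta>0$ if $t_b=t_c=4$ and $t_a$ is large enough.
\end{prop}

\paragraph{Proof.}
A copy at $r$ splits at once into three copies with independent fates. So $M_{bc|a}(G_1)=0$, and $\EE(M_{ab|c}(G_1))=(1-q)^2(1-w)$.

Take a geometric number of copies, equal to $k$ with probability $h^{k-1}(1-h)$, and let $\pi(U)$ be the probability that they yield exactly the set $U$ of species. Theorem \ref{thm:LLN} and \eqref{eqn:gamma} give
$$
\delta=2\int_0^1\big(\pi(bc)\,\pi(a)-\pi(ab)\,\pi(c)\big)\,dh-(1-q)^2(1-w).
$$
If one copy misses a given set of species with probability $x$, the whole group misses it with probability $\phi(x):=(1-h)x/[x]$. Using inclusion--exclusion and the identity $\phi(x)-\phi(y)=(1-h)(x-y)/([x][y])$, we get
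\begin{align*}
\pi(a)&=\phi(q^2)-\phi(q^2w)=\frac{(1-h)\,q^2(1-w)}{[q^2]\,[q^2w]},\\
\pi(c)&=\phi(qw)-\phi(q^2w)=\frac{(1-h)\,qw(1-q)}{[qw]\,[q^2w]},\\
\pi(bc)&=\phi(w)-2\phi(qw)+\phi(q^2w)=\frac{(1-h)\,w(1-q)^2(1+hqw)}{[w]\,[qw]\,[q^2w]},\\
\pi(ab)&=\phi(q)-\phi(qw)-\phi(q^2)+\phi(q^2w)=\frac{(1-h)\,q(1-q)(1-w)(1-h^2q^3w)}{[q]\,[qw]\,[q^2]\,[q^2w]}.
\end{align*}
Now $(1+hqw)[qw][q]-(1-h^2q^3w)[w]=h(w-q)[q^2w]$, so that
$$
\pi(bc)\,\pi(a)-\pi(ab)\,\pi(c)=\frac{h(1-h)^2\,q^2w\,(1-q)^2(1-w)(w-q)}{[q]\,[w]\,[q^2]\,[qw]^2\,[q^2w]}.
$$
This proves the formula.

As $w\uparrow1$, by monotone convergence, the first term in the large parentheses of the statement tends to
$$
2q^2(1-q)\int_0^1\frac{h(1-h)\,dh}{[q]^3\,[q^2]^2}
=\frac{2}{q(1-q)^2}\int_1^{1+q}\frac{(v-1)(v-q)(1+q-v)}{v^2}\,dv
=\frac{F(q)}{(1-q)^2},
$$
where we have changed variables to $v=[q^2]/[q]$, and
$$
F(q):=2+5q-2\left(3+q+q^{-1}\right)\ln(1+q).
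$$
For $t_b=4$ we have $q=4/5$ and $(1-q)^2=0.04$. Since $\ln(1.8)<0.588$, we also have $F(q)=6-10.1\ln(1.8)>0.06$. The limit is thus larger than $1$.\hfill$\Box$

\begin{rem}
The factor $w-q$ shows that hidden paralogy tends to pair the two species in which copies are lost less often, whether or not they are sisters. This is similar to the long branch attraction of Felsenstein \cite{F}. The proof uses the pendant edges only through $q$ and $w$, so it also applies when they carry losses and no duplications.
\end{rem}

\subsection{Five species with a clock}

In the second example, a copy at $r$ is equally likely to be lost in each species. The bias now comes from the extra species $c'$, which takes part in the test for disjointness.

\begin{prop}
\label{prop:five}
In the example with five species, $\delta>0$ for all $\tau$ large enough.
\end{prop}

\paragraph{Proof.}
A copy at $r$ misses any given species of the ingroup with probability $q=\tau/(1+\tau)$. Let $s$ be the probability that it misses both $c$ and $c'$. If $K'$ denotes its number of descendants at the common ancestor of $c$ and $c'$, and $z:=\tau/(2+\tau)$, then $q=\EE(z^{K'})$ and $s=\EE(z^{2K'})$. Hence $q^2<s<q$, that is,
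$$
q<\rho<1,\qquad\mbox{where }\rho:=s/q.
$$
By \eqref{eqn:pgf}, $1-s=4(1+\tau)/(4+6\tau+3\tau^2)$. So as $\tau\to\infty$,
\begin{equation}
\label{eqn:scaling}
q^\tau\to e^{-1}\qquad\mbox{and}\qquad\rho^\tau\to e^{-1/3}.
\end{equation}

The fates of a copy in $\{a\}$, $\{b\}$ and $\{c,c'\}$ are independent. In particular, $\EE(M_{ab|c}(G_1))=(1-q)^3$, while $M_{bc|a}(G_1)=0$. Next, set
\begin{align*}
y_{ij}&:=\PP(a\in U_i,\ a\notin V_j)=(1-q^i)\,q^j,\\
x_{ij}&:=\PP(c\in U_i,\ U_i\cap V_j\cap\{c,c'\}=\emptyset)=(1-q^i)\,s^j+(q^i-s^i)(q^j-s^j).
\end{align*}
The two terms of $x_{ij}$ correspond to $V_j\cap\{c,c'\}=\emptyset$ and to $V_j\cap\{c,c'\}=\{c'\}$. By independence,
$$
P_{ij}(bc|a)=x_{ij}\,y_{ij}\,y_{ji}\qquad\mbox{and}\qquad P_{ij}(ab|c)=y_{ij}^2\,x_{ji}.
$$
Grouping the terms $(i,j)$ and $(j,i)$ in Theorem \ref{thm:LLN}, we get
\begin{equation}
\label{eqn:five}
m_{bc|a}-m_{ab|c}=\sum_{i,j\ge1}\gamma_{ij}\,\Delta_{ij}-(1-q)^3,
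\end{equation}
where $\Delta_{ij}:=(y_{ij}-y_{ji})(x_{ij}y_{ji}-x_{ji}y_{ij})$. Substituting the values of $x_{ij}$ and $y_{ij}$ gives
\begin{equation}
\label{eqn:Delta}
\Delta_{ij}=q^{i+j}(q^j-q^i)\Big((1-q^i)(1-q^j)(\rho^j-\rho^i)-(1-\rho^i)(1-\rho^j)(q^j-q^i)\Big).
\end{equation}

We claim that this expression is positive for all distinct \emph{real} $i,j>0$ and all $0<q<\rho<1$. By symmetry, assume $i>j$. The last factor equals
$$
(1-q^i)(1-q^j)(1-\rho^i)(1-\rho^j)\big(g(\rho)-g(q)\big),\qquad\mbox{where }g(x):=\frac1{1-x^j}-\frac1{1-x^i}.
$$
For $x=e^{-2t}$ with $t>0$,
$$
x\,g'(x)=\frac{j}{4\sinh^2(jt)}-\frac{i}{4\sinh^2(it)}>0,
$$
because $y\mapsto\sinh^2(y)/y$ is increasing on $(0,\infty)$. The claim follows. In particular, all terms of the series in \eqref{eqn:five} are nonnegative.

Now take $i=\lceil u\tau\rceil$ and $j=\lceil v\tau\rceil$ for fixed $u,v>0$. As $\tau\to\infty$, $\tau^3\gamma_{ij}$ tends to $2(u+v)^{-3}$. By \eqref{eqn:scaling}, $\Delta_{ij}$ tends to the value $\Delta(u,v)$ of the right-hand side of \eqref{eqn:Delta} at $(i,j,q,\rho)=(u,v,e^{-1},e^{-1/3})$. Fatou's lemma and the claim yield
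$$
\liminf_{\tau\to\infty}\ \tau\sum_{i,j\ge1}\gamma_{ij}\,\Delta_{ij}\ \ge\ \int_0^\infty\!\!\int_0^\infty\frac{2\,\Delta(u,v)}{(u+v)^3}\,du\,dv\ >\ 0.
$$
Since $(1-q)^3\le\tau^{-3}$, the quantity \eqref{eqn:five} is positive for large $\tau$. By the symmetry between $c$ and $c'$, $\delta$ is twice this quantity.\hfill$\Box$

\section{Number of supported quartets}
\label{sec:quartets}

\subsection{Two preliminary lemmas}

Given four species $a,b,c,d$, the \emph{trace} of a clade $u$ is the set $\sigma(u)\cap\{a,b,c,d\}$.

\begin{lem}
\label{lem:clades}
Any rooted gene tree contains $N_{ab|cd}$ pairwise disjoint clades, each with trace $\{a,b\}$ or $\{c,d\}$.
\end{lem}

\paragraph{Proof.}
Consider a node $v$ counted by $N_{ab|cd}$, and a speciation-driven quartet of shape $ab|cd$ with anchor $v$. If the quartet is balanced, the two children of $v$ have traces $\{a,b\}$ and $\{c,d\}$, because $v$ is tagged as a speciation. Otherwise, say that the quartet is $(((a,b),c),d)$, the other cases being symmetric. The common ancestor of the four leaves is tagged as a speciation, so $d\notin\sigma(v)$. So is $v$, hence one child of $v$ has trace exactly $\{a,b\}$.

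In all cases, $v$ has a child with trace $\{a,b\}$ or $\{c,d\}$, and the trace of $v$ is strictly larger. Choose one such child for each $v$. If one of the chosen clades strictly contained another, it would contain the parent of the latter, and its trace would have at least three elements. So the chosen clades are pairwise disjoint.\hfill$\Box$

\begin{lem}
\label{lem:cont}
Fix the rooted shape of the species tree, and let $f$ be a function of the gene tree such that $|f(G)|\le\kappa|G|$ for some constant $\kappa$. Then $\EE(f(G))$ is a continuous function of the parameters $t_e,\lambda_e,\mu_e\in[0,\infty)$. If all lengths are positive, it is also the limit of the corresponding expectation under DLCoal as the population sizes tend to $0$.
\end{lem}

\paragraph{Proof.}
Rescale each edge to length $1$, so that its rates become $\lambda_et_e$ and $\mu_et_e$. Two processes whose rescaled rates differ by at most $\varepsilon$ can be coupled so that they separate at a rate of at most $2\varepsilon$ per living copy. By comparison with a pure-birth process, the number of copies has a second moment which is locally bounded in the parameters. Thus the law of $G$ is continuous in total variation, and $|G|$ is locally uniformly integrable. This proves the first statement. The second one follows from Remark 1 and dominated convergence.\hfill$\Box$

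\subsection{Main result}

\subsubsection{Statement}

Let $G^{(1)},G^{(2)},\ldots$ be independent gene trees on the same species tree.

\begin{thm}
\label{thm:main}
Let ${\cal T}$ be an unrooted binary tree with $\ell\ge4$ leaves. There is a species tree with unrooted shape ${\cal T}$, positive edge lengths and $\lambda_e=\mu_e=1$ on all edges, which is ultrametric if $\ell\ge5$, and which has the following property.

There are a tree ${\cal T}'$, one nearest neighbour interchange away from ${\cal T}$, and $\varepsilon>0$, such that a.s., for all $k$ large enough and for every choice of roots for $G^{(1)},\ldots,G^{(k)}$,
$$
\sum_{i=1}^k Q({\cal T}',G^{(i)})\ \ge\ \sum_{i=1}^k Q({\cal T},G^{(i)})+\varepsilon k .
$$
The property persists for all lengths and rates in a neighbourhood of these values. It also holds under the DLCoal model when the population sizes are small enough.
\end{thm}

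Thus the true tree is eventually not even a local maximum of the score. The choice of roots is arbitrary, so the theorem covers both the true roots and those computed by the program.

\subsubsection{The key lemma}

Consider a species tree of the form described in Subsection \ref{subsec:ex}. The trees ${\cal T}$ and ${\cal T}'$ differ exactly on the quartets having one species in each of $A,B,C,O$. So for any rooting of a gene tree $G$,
$$
D:=Q({\cal T}',G)-Q({\cal T},G)=\sum_{a\in A,\,b\in B,\,c\in C,\,o\in O}\left(N_{bc|ao}-N_{ab|co}\right).
$$
Let $\Dmin(G)$ be the minimum of $D$ over all rootings of $G$, with $\Dmin(G)=0$ if $|G|<4$. For a rooted gene tree $\Gamma$ on the ingroup, set
$$
d(\Gamma):=\sum_{a\in A,\,b\in B,\,c\in C}\left(M_{bc|a}(\Gamma)-M_{ab|c}(\Gamma)\right).
$$

Since the stem has length zero, $G$ consists of two independent parts joined at the true root. These are the ingroup part $\Gamma$ and the outgroup part $\Gamma^o$. If one of them is empty, then $\Dmin(G)=0$. Each of the clades given by Lemma \ref{lem:clades} contains a leaf of $\Gamma$. Hence there is a constant $\kappa$, depending only on the number of species, such that
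\begin{equation}
\label{eqn:bound}
|\Dmin(G)|\le\kappa|\Gamma|\qquad\mbox{and}\qquad|d(\Gamma)|\le\kappa|\Gamma|.
\end{equation}

\begin{lem}
\label{lem:key}
Assume that $\Gamma^o$ is not empty, and that each of the two subtrees $\Gamma'$ and $\Gamma''$ below the root of $\Gamma$ contains all species of the ingroup. If $d(\Gamma')\ge0$ and $d(\Gamma'')\ge0$, then
$$
\Dmin(G)\ge\min\{d(\Gamma'),d(\Gamma'')\}.
$$
\end{lem}

\paragraph{Proof.}
Let $v$ be the root of $\Gamma$. In the unrooted gene tree, the three edges at $v$ lead to $\Gamma'$, $\Gamma''$ and $\Gamma^o$. We distinguish cases according to the direction in which the new root lies.

First suppose that it lies in the direction of $\Gamma^o$. Then $\Gamma$ is still a clade, with the same tags. Consider a quartet with three leaves in $\Gamma$ and one leaf outside. Its anchor is the common ancestor of the first three. It is speciation-driven if and only if two nodes are tagged as speciations: the anchor, and the common ancestor of $\Gamma$ and the fourth leaf. Let $O_*$ be the set of species of the leaves outside $\Gamma$ for which the second condition holds. Then $N_{ab|co}$ equals $M_{ab|c}(\Gamma)$ if $o\in O_*$, and $0$ otherwise. The same holds for $N_{bc|ao}$, so $D=|O_*|\,d(\Gamma)$.

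The sibling of $\Gamma$ contains only outgroup species, so their parent is tagged as a speciation, and $O_*$ is not empty. Also, $v$ is tagged as a duplication, so $d(\Gamma)=d(\Gamma')+d(\Gamma'')$. Therefore $D\ge d(\Gamma')+d(\Gamma'')$.

Now suppose that the new root lies in the direction of $\Gamma'$. Then the children of $v$ are $\Gamma''$ and $\Gamma^o$, with their original orientations, and $v$ is tagged as a speciation. Every strict ancestor of $v$ has $\Gamma''$ below one child and some leaves of $\Gamma'$ below the other. Since $\Gamma''$ contains all species of the ingroup, all these ancestors are tagged as duplications. Hence no speciation-driven quartet contains both a leaf of $\Gamma^o$ and a leaf of $\Gamma'$. The quartets contributing to $D$ have three leaves in $\Gamma''$ and one in $\Gamma^o$, which gives
$$
D=|\sigma(\Gamma^o)|\,d(\Gamma'')\ge d(\Gamma'').
$$
The remaining case is symmetric.\hfill$\Box$

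\subsubsection{Proof of Theorem \ref{thm:main}}

We first show that if $\delta>0$, then
\begin{equation}
\label{eqn:goal}
\EE(\Dmin(G))>0\qquad\mbox{for all $T$ large enough,}
\end{equation}
whatever the edge lengths in the outgroup.

Condition on $K=n\ge2$ and on $\Gamma^o\ne\emptyset$, so that $\Gamma$ is distributed as $\Gamma_n$. The index $J$ of the longest branch is uniform on $\{1,\ldots,n-1\}$. Let $\Gamma'$ and $\Gamma''$ be the gene trees generated by copies $1,\ldots,J$ and $J+1,\ldots,n$. Given $J$, they are distributed as $\Gamma_J$ and $\Gamma_{n-J}$. By Theorem \ref{thm:LLN} and \eqref{eqn:delta},
\begin{equation}
\label{eqn:halves}
\EE\,|d(\Gamma')-\delta J|+\EE\,|d(\Gamma'')-\delta(n-J)|\le2\max_{j\le n}\EE\,|d(\Gamma_j)-\delta j|=o(n).
\end{equation}

Let $E_n$ be the event that $\Gamma'$ and $\Gamma''$ satisfy the assumptions of Lemma \ref{lem:key}. Each copy at $r$ has a positive probability of reaching any given species of the ingroup, and $J/n$ is asymptotically uniform on $(0,1)$. Together with \eqref{eqn:halves}, this shows that $\PP(E_n)\to1$. By Lemma \ref{lem:key} and \eqref{eqn:bound},
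$$
\Dmin(G)\ge\min\{d(\Gamma'),d(\Gamma'')\}-2\kappa\,|\Gamma|\,{\bf 1}_{E_n^c}.
$$
The variables $|\Gamma_n|/n=n^{-1}\sum_{i\le n}|G_i|$ are uniformly integrable, so the last term has expectation $o(n)$. Since $\EE(\min\{J,n-J\})\sim n/4$, the right-hand side has expectation $\delta n/4+o(n)$. This expectation depends neither on $T$ nor on the edge lengths in the outgroup. So there is a constant $\kappa'$, also independent of them, such that
$$
\EE\left(\Dmin(G)\mid K=n,\ \Gamma^o\ne\emptyset\right)\ge\delta n/5-\kappa'\qquad n\ge1.
$$
Averaging over $K$, we get
$$
\EE(\Dmin(G))\ge\PP(K\ge1)\,\PP(\Gamma^o\ne\emptyset)\left(\delta\,W(T)/5-\kappa'\right).
$$
Since $W(T)\to\infty$, this proves \eqref{eqn:goal}.

Next we choose the species tree. If $\ell=4$, take the first example, with $t_a,t_b,t_c$ as in Proposition \ref{prop:four}. If $\ell\ge5$, then ${\cal T}$ has an internal node with at least two internal neighbours. So ${\cal T}$ can be obtained from the tree of the second example by replacing each of its five leaves with a subtree, possibly reduced to one leaf. Give length zero to all edges inside these subtrees, and choose $\tau$ as in Proposition \ref{prop:five}. In the gene tree, each leaf is then replaced with a copy of the corresponding subtree. This changes neither the tags of the other nodes, nor the counts $M$ for three species lying in different subtrees. So every term in \eqref{eqn:delta} equals the positive quantity \eqref{eqn:five}.

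In both cases $\delta>0$, and we fix $T$ so that $\EE(\Dmin(G))>0$. By Lemma \ref{lem:clades}, $|\Dmin(G)|$ is at most a constant multiple of $|G|$ for every gene tree. So by Lemma \ref{lem:cont}, the inequality $\EE(\Dmin(G))>0$ holds in a neighbourhood of the chosen parameters. We can thus make all lengths positive. When $\ell\ge5$, we do so by moving the internal nodes slightly, which keeps the tree ultrametric. By the same lemma, the inequality then holds in a neighbourhood of the new parameters, and under DLCoal for small population sizes.

Finally, for any choice of roots, the difference between the two total scores is at least $\sum_{i\le k}\Dmin(G^{(i)})$. The summands are i.i.d. and integrable, so the strong law of large numbers gives the result with $\varepsilon=\EE(\Dmin(G))/2$.\hfill$\Box$

\subsection{Two cases of consistency}

Here the gene trees are given their true roots, and the tags still come from the overlap rule. Let $\eta$ be the largest probability that a copy present at an internal node of the species tree has no descendant in a given species below that node.

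\begin{prop}
\label{prop:positive}
Under the GDL model with true roots, ASTRAL-Pro is consistent in each of the following cases.
\begin{itemize}
\item[(i)] The species tree is arbitrary and $\eta<1/6$.
\item[(ii)] The species tree is ultrametric, has four leaves and a stem of length zero, and each of the two rates is the same on all edges.
\end{itemize}
\end{prop}

\begin{rem}
For constant rates, $\eta$ is at most $\mu/\lambda$, and also at most $1-e^{-\mu t}$, where $t$ is the height of the species tree. So (i) applies to all species trees when $\mu<\lambda/6$.
\end{rem}

\paragraph{Proof.}
Two distinct unrooted binary trees differ on some quartet. So by the law of large numbers, it suffices to show that for each quartet $ab|cd$ of the species tree, $\EE(N_{ab|cd})$ is larger than $\EE(N_{ac|bd})$ and $\EE(N_{ad|bc})$. We may assume that the rooted shape is $((a,b),(c,d))$ or $(((a,b),c),d)$. Let $r$ be the common ancestor of $a,b,c$ in the species tree, and let $K$ be the number of copies reaching $r$.

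(i) Say that a copy at $r$ is \emph{complete} if it has descendants in $a$, $b$ and $c$, and if its ancestor at the common ancestor of the four species has a descendant in $d$. For the balanced shape, this ancestor is the copy itself. True speciations are tagged correctly, so the speciation of a complete copy at $r$ is the anchor of a speciation-driven quartet $ab|cd$. For the second shape, the descendants in $d$ are independent of the copies at $r$. In both cases, a union bound gives
$$
\EE(N_{ab|cd})\ge(1-4\eta)\,\EE(K).
$$

Now consider a clade with trace $\{a,c\}$. Its root lies at or above $r$, so it contains all descendants of some copy at $r$ which reaches $a$. That copy does not reach $b$. Likewise, a clade with trace $\{b,d\}$ contains all descendants of some copy at $r$ which reaches $b$ and not $a$. Disjoint clades give distinct copies. By Lemma \ref{lem:clades}, $N_{ac|bd}$ is thus at most the number of copies at $r$ reaching exactly one of $a$ and $b$, and
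$$
\EE(N_{ac|bd})\le2\eta\,\EE(K)<(1-4\eta)\,\EE(K).
$$
The same bound holds for $N_{ad|bc}$.

(ii) For the balanced shape, the root of the gene tree separates $\{a,b\}$ from $\{c,d\}$ whenever all four species are present, and no wrong quartet occurs. For the other shape, $d$ is an outgroup. The three counts are then $M_{ab|c}(\Gamma)$, $M_{ac|b}(\Gamma)$ and $M_{bc|a}(\Gamma)$, multiplied by the indicator of the independent event that $d$ is present.

The nodes at or below $r$ contribute only to $M_{ab|c}$, with positive expectation. For the nodes above $r$, condition on the genealogy of the copies at $r$. By the symmetry between $a$ and $b$, it suffices to check that $P_{ij}(ab|c)\ge P_{ij}(bc|a)$ for all $i,j$.

Because of the clock, a copy at $r$ misses each of $a,b,c$ with the same probability $q$. It misses both $b$ and $c$ with probability $q^2$, and likewise for $a$ and $c$. By Jensen's inequality, it misses both $a$ and $b$ with some probability $s\ge q^2$. Inclusion--exclusion gives
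$$
\PP(U_i=\{a,b\})-\PP(U_i=\{b,c\})=s^i-q^{2i}\ge0,
$$
$$
\PP(V_j=\{c\})-\PP(V_j=\{a\})=s^j-q^{2j}\ge0.
$$
Hence
$$
P_{ij}(ab|c)=\PP(U_i=\{a,b\})\,\PP(V_j=\{c\})\ge\PP(U_i=\{b,c\})\,\PP(V_j=\{a\})=P_{ij}(bc|a),
$$
as required.\hfill$\Box$

\end{document}
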